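\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[text={6.7in,9.3in},centering]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\def\Re{\mathop\mathrm{Re}\nolimits}
\def\Im{\mathop\mathrm{Im}\nolimits}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Selection of bar states and dipoles in polynomial time\\ for the Navier-Stokes equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unforced two dimensional Navier-Stokes equation on the torus $[0,2\pi\delta]\times[0,2\pi]$ is expected to select a dipole when $\delta=1$ and a bar state when $\delta\neq1$. Beck, Cooper and Spiliopoulos proved this for an eight-mode model with $\delta$ near $1$. We prove a quantitative selection theorem for the full equation, for every aspect ratio, every viscosity $\nu$, and data of any size. Off an analytic set of codimension two, the expected state emerges within a time that is polynomial in the Reynolds number and logarithmic in the distance to that set. For $\delta\ne1$ the ratio of the lowest modes converges at an explicit and generically exact rate. For random data, the polynomial bound on the time fails with exponentially small probability. The main step is a backward uniqueness estimate for the adjoint linearized equation, obtained from a non-unitary normal form. We also show that a power of the Reynolds number is necessary in a bound that covers nearly square tori: it cannot be replaced by a logarithm.
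\end{abstract}

\section{Introduction}\label{intro}

We study the 2D Navier-Stokes equation in vorticity form,
\begin{equation}\label{E:vort}
\partial_t\omega=\nu\Delta\omega-\mathbf u\cdot\nabla\omega,\qquad \mathbf u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \nabla^\perp=(\partial_y,-\partial_x),
\end{equation}
on $D_\delta=[0,2\pi\delta]\times[0,2\pi]$ with periodic boundary conditions. The initial vorticity $\omega_0$ lies in the space $H$ of real $L^2$ functions of mean zero, with norm $\|\cdot\|$ taken for the normalized measure. Translates and multiples of $e^{-\nu t/\delta^2}\cos(x/\delta)$ and of $e^{-\nu t}\cos y$ solve \eqref{E:vort}, and are called $x$-bar and $y$-bar states. When $\delta=1$, the sum of a nonzero $x$-bar state and a nonzero $y$-bar state is also a solution, called a dipole. To tell these states apart, let $\omega_1(t)$ and $\omega_3(t)$ be the coefficients of $e^{\rmi x/\delta}$ and $e^{\rmi y}$ in $\omega(t)$, and set
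\[
R(t)=\frac{|\omega_1(t)|^2}{|\omega_3(t)|^2},\qquad \gamma=2\nu\Big(\frac1{\delta^2}-1\Big).
\]

The simulations in \cite{Yin,BS} indicate that the square torus favors dipoles and that other tori favor bars. In \cite{BCS} this was proved for an ODE model involving eight Fourier modes. For $\delta=1$, \cite[Theorem 3.4]{BCS} gives local stable manifolds on which $R(t)\to r$. For $\delta<1$ close to $1$, $\nu$ small and $R(0)$ not too large, \cite[Theorem 4.4]{BCS} gives $R(t)\le M_2e^{-\gamma t}$. The reduction behind the model is local, at vorticity of size $\mathcal O(\nu)$. A stochastic version was studied in \cite{BCLS}.

For the full equation, two kinds of results are known. Rapid convergence to a bar state has been proved for linearized problems and for data that are very close to such a state \cite{BW,LX,WZZ,CJWZ}. For general data, Foias and Saut \cite{FS84,FS87} showed that each nonzero solution is asymptotic to a decaying eigenfunction of the Laplacian, and that the data which miss the lowest eigenspace form an analytic submanifold of finite codimension; see the survey \cite{FHS}. Thus generic selection in the limit $t\to\infty$ is essentially contained in their work. That theory does not bound the leading asymptotic coefficient from below, and so it does not say when selection takes place. This is the question we address.

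Let $N=\max(2,\|\omega_0\|/\nu)$ be the Reynolds number. The exceptional data form one analytic submanifold of codimension two if $\delta\ne1$, and the union of two if $\delta=1$. Let $d$ be the distance from $\omega_0$ to this set, divided by $\nu$ and truncated at $1$. In Theorems \ref{T:sym} and \ref{T:asym} we show that every solution with $d>0$ agrees with a dipole ($\delta=1$), a $y$-bar state ($\delta<1$) or an $x$-bar state ($\delta>1$), up to a relative error $\eta\in(0,1)$, for all
\begin{equation}\label{E:time}
t\ \ge\ \frac{C}{\nu\, g_\delta}\Big(N^9+\log\frac1{d\eta}\Big),\qquad g_\delta=\begin{cases}|\delta-1|,&\delta\ne1,\\ 1,&\delta=1.\end{cases}
\end{equation}
The constant is uniform for $\delta$ in compact subsets of $(0,\infty)$. The same theorems give the counterparts for \eqref{E:vort} of the two results of \cite{BCS}: the manifolds on which $R(t)\to r$ are global, and the rate $\gamma$ is generically exact for every $\delta$, with no restriction on $\nu$ or $R(0)$. For a wide class of random data, \eqref{E:time} holds with $d=1$ outside an event of probability $e^{-N}$. This class includes exponentially small random perturbations of an arbitrary datum. No noise is added at positive times. We know of no earlier bound on the selection time of general large data that is polynomial in $N$.

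One would like to replace $N^9$ by $\log N$, since $\nu^{-1}\log N$ is the time needed to reach the linear regime. Theorem \ref{T:delay} shows that \eqref{E:time} is then false for random data: $N^9$ cannot be replaced by anything that is $o(N^{1/72})$. We do not determine the best exponent. The delay in our example occurs on tori with $\delta-1$ polynomially small in $\nu$, so a logarithmic bound for a fixed $\delta\neq1$ is neither proved nor excluded.

The proof rests on the asymptotic amplitudes of the two lowest modes, constructed in \S\ref{S:amp}. Their gradients with respect to the data are obtained by solving the adjoint linearized equation backward from $t=\infty$, and we need to bound these gradients from below. The classical Dirichlet quotient method \cite{AN,BT,Poon,MD} gives a bound that is doubly exponentially small, which would lead to an exponentially long selection time. For drifts that are merely bounded, double exponential decay does occur \cite{Rowan,KX}. In \S\ref{S:nf} we use the analyticity of the velocity to remove the nonresonant part of the drift before applying that method. The idea of such a normal form is taken from work on Sobolev growth for Schr\"odinger equations \cite{BLM}, where the conjugation is unitary. Here it is self-adjoint, and its norm may be exponentially large in $N$, so the remainders have to be estimated without using that norm. The consequences for the amplitudes are derived in \S\ref{S:nondeg}, the selection theorems in \S\ref{S:sym} and \S\ref{S:asym}, and the example in \S\ref{S:pert}.

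Throughout, $L\ge2$ is fixed and $1/L\le\delta\le L$. Positive constants $C,c$ depend only on $L$ and may change from line to line.

\section{Asymptotic Amplitudes}\label{S:amp}

Put $w(\tau)=\nu^{-1}\omega(\tau/\nu)$, $A=-\Delta$ and $Q(f,g)=\nabla^\perp A^{-1}f\cdot\nabla g$. Then
\begin{equation}\label{E:w}
\partial_\tau w+Aw+Q(w,w)=0 .
\end{equation}
It is classical that \eqref{E:w} generates a semiflow $S(\tau)$ on $H$ whose orbits are smooth for $\tau>0$. With $\lambda=\min(1,\delta^{-2})$ and $\mu=\max(1,\delta^{-2})$, the enstrophy identity gives
\[
\|w(\tau)\|\le e^{-\lambda\tau}\|w_0\|,\qquad 2\int_0^\infty\|\nabla w\|^2\,\rmd\tau\le\|w_0\|^2 .
\]
From now on, $N\ge2$ is any number with $\|w_0\|\le N$. Fourier series are written $f=\sum \hat f_ke_k$, where $e_k=e^{\rmi k\cdot(x,y)}$ and $k\in\delta^{-1}\mathbb Z\times\mathbb Z$. Define
\[
\Pi f=(\hat f_{(1/\delta,0)},\hat f_{(0,1)})\in\mathbb C^2,\qquad E(\tau)=\operatorname{diag}(e^{-\tau/\delta^2},e^{-\tau}).
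\]
The map $\Phi$ below is, in effect, a part of the normalization map of \cite{FS87}. We construct it directly in order to track the dependence on $N$.

\begin{Lemma}\label{L:amp}
For each $w_0\in H$ the limit $\Phi(w_0)=(a,b)=\lim_{\tau\to\infty}E(-\tau)\Pi w(\tau)$ exists. The map $\Phi$ is real analytic, and $\Phi\circ S(\tau)=E(\tau)\Phi$. If $w^x=2e^{-\tau/\delta^2}\Re(ae^{\rmi x/\delta})$ and $w^y=2e^{-\tau}\Re(be^{\rmi y})$, then
\begin{equation}\label{E:asymp}
\|w-w^x-w^y\|\le N^Ce^{-3\lambda\tau/2},\qquad |E(-\tau)\Pi w(\tau)-\Phi(w_0)|\le N^Ce^{-\lambda\tau}
\end{equation}
for all $\tau\ge0$. Moreover $|\Phi(w_0)|\le N^C$ and $\|D^2\Phi(w_0)\|\le e^{CN^5}$. Finally, there is $r_0\in(0,1]$, depending only on $L$, such that on the ball $\|w_0\|\le r_0$ we have $\|D\Phi-\Pi\|\le1/4$, and the maps $E(-\tau)\Pi S(\tau)$ have Lipschitz constant at most $C$.
\end{Lemma}

\begin{proof}
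Since $Q(f,g)=\dv(g\nabla^\perp A^{-1}f)$ and $L^{4/3}\subset H^{-1/2}$, we have
\begin{equation}\label{E:Q}
\|Q(f,g)\|_{H^{-3/2}}\le C\|f\|\|g\|.
\end{equation}
Let $P_0$ denote averaging in $x$ if $\delta\le1$, and in $y$ if $\delta>1$. Then $Q(P_0f,P_0g)=0$, and $A\ge\mu$ on the range of $I-P_0$. In terms of the norm
\[
\|w\|_*=\sup_{\tau\ge0}\big(e^{\lambda\tau}\|P_0w(\tau)\|+e^{\mu\tau}\|(I-P_0)w(\tau)\|\big)
\]
we therefore have $\|Q(w,\tilde w)(\tau)\|_{H^{-3/2}}\le Ce^{-(\lambda+\mu)\tau}\|w\|_*\|\tilde w\|_*$. On the spectral subspace $\{A\ge\alpha\}$, for $\alpha\in\{\lambda,\mu,2\lambda\}$, the norm of $e^{-sA}:H^{-3/2}\to L^2$ is at most $C(1+s^{-3/4})e^{-\alpha s}$. Hence the Duhamel map is a contraction in $\|\cdot\|_*$ for all complex-valued data of norm at most $4r_0$, if $r_0$ is small. The solution depends holomorphically on the data, and $\|w\|_*\le C\|w_0\|$. In the formula
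\[
E(-\tau)\Pi w(\tau)=\Pi w_0-\int_0^\tau E(-s)\Pi Q(w,w)\,\rmd s
\]
the integrand is $\mathcal O(e^{-\lambda s}\|w_0\|^2)$. All modes other than $\pm(1/\delta,0)$ and $\pm(0,1)$ have $|k|^2\ge2\lambda$, so by Duhamel's formula they contribute $\mathcal O((1+\tau)e^{-2\lambda\tau})$ to $w$. Together with Cauchy's estimates, and after decreasing $r_0$, this proves the lemma for small data.

In general, $\|w(\tau)\|\le r_0$ for $\tau\ge\tau_1:=\lambda^{-1}\log(N/r_0)$, and $\Phi=E(-\tau_1)\Phi\circ S(\tau_1)$. Since $e^{\tau_1}\le N^C$, we obtain \eqref{E:asymp} and $|\Phi|\le N^C$. By \eqref{E:Q} and another contraction argument, for $\tau\le cN^{-4}$ the map $S(\tau)$ is holomorphic on the complex ball of radius $N+1$, with Lipschitz constant $2$. Compose $\mathcal O(N^4\log N)$ such maps along the real orbit. It follows that $S(\tau_1)$ maps a complex ball of radius $e^{-CN^5}$ about $w_0$ holomorphically into the ball of radius $2r_0$. This gives the analyticity of $\Phi$ and, by Cauchy's estimate, the bound on $D^2\Phi$.
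\end{proof}

We also need a polynomial lower bound on the radius of analyticity. The method is that of \cite{FT}, with a cancellation of the type used in \cite{LO}.

\begin{Lemma}\label{L:gevrey}
There is $c_1\in(0,1]$, depending only on $L$, such that with $\rho=c_1/N$, $s(\tau)=\min(\tau/\rho,\rho)$ and $W=e^{s(\tau)\sqrt A}w$,
\[
\|W(\tau)\|^2+\int_0^\tau\|\nabla W\|^2\le9N^2\qquad\text{for all }\tau\ge0 .
\]
\end{Lemma}

\begin{proof}
It suffices to prove this for Galerkin approximations. Let $u=\nabla^\perp A^{-1}w$, so that $|m||\hat u_m|=|\hat w_m|$. We subtract $\langle u\cdot\nabla W,W\rangle=0$ and use $|e^{s|k+m|-s|k|}-1|\le s|m|e^{s|m|}$ to find
\[
|\langle e^{s\sqrt A}(u\cdot\nabla w),W\rangle|\le s\sum_{m,k}|\hat W_m|\,|k||\hat W_k|\,|\hat W_{k+m}|\le C_1\rho\|W\|\|\nabla W\|^2 .
\]
The last step is Ladyzhenskaya's inequality applied to $\sum|\hat W_k|e_k$. The time derivative of the weight contributes at most $s'\|W\|\|\nabla W\|$ to $\frac12\frac{\rmd}{\rmd\tau}\|W\|^2$. Thus, as long as $C_1\rho\|W\|\le1/4$,
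\[
\frac{\rmd}{\rmd\tau}\|W\|^2+\|\nabla W\|^2\le2(s')^2\|W\|^2 .
\]
Since $\int(s')^2=1$ and $e^2<9$, the claim follows by continuity if $c_1\le1/(12C_1)$.
\end{proof}

\section{Normal Form}\label{S:nf}

After reversing time, the adjoint of the linearization of \eqref{E:w} has the form
\begin{equation}\label{E:lin}
\partial_t\theta+A\theta+u\cdot\nabla\theta=A^{-1}\dv(\theta f),
\end{equation}
where $u$ and $f$ are vector fields and $u$ is real, divergence free and of mean zero. In this section we bound its solutions from below. Write $\Lambda(v)=\|\nabla v\|^2/\|v\|^2$ and
\[
|f|_\epsilon=\sum_me^{\epsilon|m|}|\hat f_m|,\qquad|\nabla f|_\epsilon=\sum_m|m|e^{\epsilon|m|}|\hat f_m| .
\]

\begin{Proposition}\label{P:nf}
Let $M\ge1$ and $\epsilon=1/M$. Suppose that $\nabla u$, $\partial_tu$ and $f$ are continuous on $[0,T]$ in the norm $|\cdot|_\epsilon$, and that
\begin{equation}\label{E:hyp}
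\sup_t|u|_\epsilon\le M,\qquad\int_0^T|\nabla u|_\epsilon\le M,\qquad\int_0^T|\nabla u|_\epsilon^2\le M^2,\qquad\int_0^T\big(|\partial_tu|_\epsilon^2+|f|_\epsilon^2\big)\le M^6 .
\end{equation}
Let $\theta$ be a smooth mean-zero solution of \eqref{E:lin} with $\theta(0)\ne0$, and put $\Lambda_*=\Lambda(\theta(0))+M^8$. Then
\[
\Lambda(\theta(T))\le C\Lambda_*,\qquad\|\theta(T)\|\ge e^{-C(1+T)\Lambda_*}\|\theta(0)\| .
\]
\end{Proposition}

We use two tools. The first is the classical one. If $\partial_tv+Av+Bv=F$ with $B$ skew-symmetric, then $\Lambda=\Lambda(v)$ satisfies
\[
\tfrac12\|v\|^2\Lambda'=\Re\langle(A-\Lambda)v,\partial_tv\rangle=-\|(A-\Lambda)v\|^2-\tfrac12\langle[A,B]v,v\rangle+\Re\langle(A-\Lambda)v,F\rangle .
\]
Consequently, as long as $v\ne0$,
\begin{equation}\label{E:quot}
\Lambda'\le\frac{|\langle[A,B]v,v\rangle|+\|F\|^2}{\|v\|^2},\qquad(\log\|v\|)'\ge-\Lambda-\frac{\|F\|}{\|v\|}.
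\end{equation}

The second is a Lie series estimate for analytic Weyl symbols, of a kind that is familiar in quantum perturbation theory \cite{BGP}. Fix $\sigma>0$. To a family of functions $X_m(\xi)$, indexed by the Fourier lattice and holomorphic on a tube in $\mathbb C^2$, associate the operator and the norms
\[
Xe_k=\sum_mX_m(k+m/2)\,e_{k+m},\qquad\|X\|_{(s)}=\sum_me^{s\epsilon|m|}\sup_{|\Im\xi|<s\sigma}|X_m(\xi)|,\quad0<s\le1 .
\]
The $L^2$ operator norm of $X$ is at most $\|X\|_{(s)}$. If the latter is finite, $X$ is also bounded on every Sobolev space. Direct multiplication gives
\begin{equation}\label{E:comm}
\begin{aligned}
[G,X]_l(\xi)=\sum_{m+n=l}\Big\{&\big(G_m(\xi+\tfrac n2)-G_m(\xi-\tfrac n2)\big)X_n(\xi-\tfrac m2)\\
&-G_m(\xi-\tfrac n2)\big(X_n(\xi+\tfrac m2)-X_n(\xi-\tfrac m2)\big)\Big\}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{L:lie}
If $\|G\|_{(1)}\le\epsilon\sigma/32$, then $\|e^{sG}Xe^{-sG}\|_{(1/4)}\le2\|X\|_{(1/2)}$ for $|s|\le1$.
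\end{Lemma}

\begin{proof}
Let $0<\eta<q\le1/2$. On the tube of width $(q-\eta)\sigma$, Cauchy's estimate bounds the two differences in \eqref{E:comm} by $2|n|\sigma^{-1}\sup|G_m|$ and $|m|(\eta\sigma)^{-1}\sup|X_n|$. Here the suprema are over the tubes of width $\sigma$ and $q\sigma$. Since $|n|e^{-\eta\epsilon|n|}\le1/(e\eta\epsilon)$ and $|m|e^{-\epsilon|m|/2}\le2/(e\epsilon)$,
\[
\|[G,X]\|_{(q-\eta)}\le\frac4{e\eta\epsilon\sigma}\|G\|_{(1)}\|X\|_{(q)} .
\]
Applying this $j$ times with $\eta=1/(4j)$, and using $(j/e)^j\le j!$, gives $\|\mathrm{ad}_G^jX\|_{(1/4)}\le2^{-j}j!\,\|X\|_{(1/2)}$. Now sum the exponential series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nf}]
\emph{Step 1: the generator.} Let $\sigma=C_0M^3$, with $C_0\geq1$ a large constant, and let $\chi(t)=\min(1,M^2t,M^2(T-t))$. As $\hat u_m\cdot m=0$, the operator $B=u\cdot\nabla$ has symbol $B_m(\xi)=\rmi\hat u_m\cdot\xi$. Put $G_0=\tilde B_0=0$, and for $m\ne0$ define
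\begin{gather*}
p_m=\frac{m\cdot\xi}{|m|},\qquad D_m=p_m^2+\epsilon^2\,\xi\cdot\xi+5\sigma^2,\\
G_m=\chi\frac{p_mB_m}{2|m|D_m},\qquad\tilde B_m=\Big(1-\chi\frac{p_m^2}{D_m}\Big)B_m .
\end{gather*}
The symbol of $[A,X]$ is $2(m\cdot\xi)X_m$, so $\tilde B=B+[G,A]$. The symbol of $X^*$ at real $\xi$ is $\overline{X_{-m}(\xi)}$, so $G$ is self-adjoint and $\tilde B$ is skew-symmetric. Also $G1=0$, since $B_m(m/2)=0$. In particular $e^{\pm G}$ preserves the mean.

On the tube $|\Im\xi|<\sigma$ we have
\[
\Re D_m\ge d_m^2:=|p_m|^2+\epsilon^2|\xi|^2+\sigma^2,\qquad|\nabla_\xi D_m|\le4d_m,\qquad|\xi|\le Md_m .
\]
Hence, for $Y=B$ or $Y=\tilde B$,
\begin{equation}\label{E:symb}
|G_m|\le\frac{M|\hat u_m|}{|m|},\quad|\nabla_\xi G_m|\le\frac{3M|\hat u_m|}{|m|d_m},\quad|Y_m|\le2|\hat u_m||\xi|,\quad|\nabla_\xi Y_m|\le8M|\hat u_m| .
\end{equation}
Thus $\|G\|_{(1)}\le CM^2$. As $\epsilon\sigma=C_0M^2$, Lemma \ref{L:lie} applies if $C_0$ is large.

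\emph{Step 2: the local remainders.} For $\xi'$ on the segment joining $\xi\pm n/2$,
\[
\frac{|\xi-m/2|}{d_m(\xi')}\le M+\frac{|m|+|n|}{2\sigma}\le Me^{\epsilon(|m|+|n|)/2}.
\]
By \eqref{E:symb}, the $(m,n)$ term of \eqref{E:comm} with $X=Y$ is therefore at most $CM^2|\hat u_m|\,|n||\hat u_n|\,e^{\epsilon(|m|+|n|)/2}$. It follows that
\begin{equation}\label{E:GY}
\|[G,Y]\|_{(1/2)}\le CM^3|\nabla u|_\epsilon .
\end{equation}
Differentiating $e^{sG}(A+sB+(1-s)\tilde B)e^{-sG}$ in $s$ gives, on smooth functions,
\[
e^G(A+B)e^{-G}=A+\tilde B+\int_0^1e^{sG}[G,sB+(1-s)\tilde B]e^{-sG}\,\rmd s .
\]
By \eqref{E:GY} and Lemma \ref{L:lie}, the integral has operator norm at most $CM^3|\nabla u|_\epsilon$. In the same way, $(\partial_te^G)e^{-G}=\int_0^1e^{sG}(\partial_tG)e^{-sG}\,\rmd s$ has norm at most $CM|\partial_tu|_\epsilon+CM^2|\chi'|$.

\emph{Step 3: the nonlocal term.} The symbol of $A^{-1}$ is not holomorphic on the tube, so we use coercivity instead of Lemma \ref{L:lie}. Write $e^{\pm G}\nabla e^{\mp G}=\nabla+Z^\pm$, where
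\[
Z^\pm=\pm\int_0^1e^{\pm sG}[G,\nabla]e^{\mp sG}\,\rmd s .
\]
The symbol of $[G,\nabla]$ is $-\rmi mG_m$, so $\|Z^\pm\|_{(1/4)}\le CM^2$. Since $G1=0$ we have $Z^\pm1=0$, which means that $Z^\pm_m(m/2)=0$ for every $m$. Cauchy's estimate then gives $|Z^\pm_m(k+m/2)|\le C|k|\sigma^{-1}\sup|Z_m^\pm|$. Therefore, if $C_0$ is large,
\begin{equation}\label{E:Z}
\|Z^\pm\phi\|\le CM^2\sigma^{-1}\|\nabla\phi\|\le\tfrac14\|\nabla\phi\|\qquad\text{for all }\phi\in H^1.
\end{equation}
Now let $v=e^G\theta$ and $\phi=e^GA^{-1}\dv(\theta f)$. Test the equation $Ae^{-G}\phi=\dv(\theta f)$ against $e^G\phi$. Since $G$ is self-adjoint,
\[
\langle(\nabla+Z^+)\phi,(\nabla+Z^-)\phi\rangle=-\langle(e^Gfe^{-G})v,(\nabla+Z^-)\phi\rangle .
\]
By \eqref{E:Z}, the real part of the left side is at least $\frac7{16}\|\nabla\phi\|^2$. Multiplication by $f$ has the constant symbol $\hat f_m$, so by Lemma \ref{L:lie} the right side has modulus at most $C|f|_\epsilon\|v\|\|\nabla\phi\|$. As $\phi$ has mean zero, we conclude that $\|\phi\|\le C|f|_\epsilon\|v\|$.

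Combining this with Step 2 and \eqref{E:hyp}, we obtain
\begin{equation}\label{E:v}
\partial_tv+Av+\tilde Bv=F,\qquad\|F\|\le h(t)\|v\|,\qquad\int_0^Th^2\le CM^8,
\end{equation}
where $h=C(M^3|\nabla u|_\epsilon+M|\partial_tu|_\epsilon+M^2|\chi'|+|f|_\epsilon)$.

\emph{Step 4: the resonant part.} Let $k'=k+m$ and $\xi=(k+k')/2$. Then $|\xi|\le\max(|k|,|k'|)$, and $\hat u_m\cdot m=0$ gives $|B_m(\xi)|\le|\hat u_m|\min(|k|,|k'|)$. Since $\xi$ is real,
\[
2|p_m|\frac{D_m-p_m^2}{D_m}\le(D_m-p_m^2)^{1/2}\le\epsilon|\xi|+3\sigma .
\]
The $(k',k)$ entry of $[A,\tilde B]$ is $2|m|p_m\tilde B_m(\xi)$. Its modulus is thus at most $|m||\hat u_m|\big((\epsilon+2-2\chi)|k||k'|+3\sigma|k|\big)$. We insert this in \eqref{E:quot} and use $3\sigma\Lambda^{1/2}\le\epsilon\Lambda+3M\sigma^2$. For $\Lambda=\Lambda(v)$ the result is
\[
\Lambda'\le2(\epsilon+1-\chi)|\nabla u|_\epsilon\Lambda+3M\sigma^2|\nabla u|_\epsilon+h^2 .
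\]
The set $\{\chi<1\}$ has measure at most $2M^{-2}$. So \eqref{E:hyp} and the Cauchy-Schwarz inequality give $\int(\epsilon+1-\chi)|\nabla u|_\epsilon\le1+\sqrt2$. The last two terms have integral at most $CM^8$. By Gronwall's inequality $\Lambda\le C\Lambda_*$, and then the second inequality in \eqref{E:quot} gives $\|v(t)\|\ge e^{-C(1+T)\Lambda_*}\|v(0)\|$. In particular $v$ never vanishes, so both bounds hold on all of $[0,T]$. Finally, $v=\theta$ at $t=0$ and $t=T$, because $\chi$ vanishes there.
\end{proof}

\section{Nondegeneracy of the Amplitudes}\label{S:nondeg}

We now apply Proposition \ref{P:nf} along an arbitrary solution of \eqref{E:w}. Adjoints are taken with $\mathbb C^2$ regarded as $\mathbb R^4$.

\begin{Proposition}\label{P:grad}
If $\|w_0\|\le N$ and $0\ne\zeta\in\mathbb C^2$, then $g=D\Phi(w_0)^*\zeta$ satisfies
\[
\|g\|\ge e^{-CN^9}|\zeta|,\qquad\Lambda(g)\le CN^9 .
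\]
\end{Proposition}

\begin{proof}
Put $\theta(\tau)=D\Phi(w(\tau))^*E(-\tau)\zeta$, so that $\theta$ is continuous in $H$ and $\theta(0)=g$. Differentiating $\Phi\circ S(\tau)=E(\tau)\Phi$ shows that $\theta(s)=[DS(\tau-s)(w(s))]^*\theta(\tau)$ for $s<\tau$. Hence $\theta$ solves the adjoint equation
\begin{equation}\label{E:adj}
-\partial_\tau\theta+A\theta-u\cdot\nabla\theta=-A^{-1}\dv(\theta\nabla^\perp w),\qquad u=\nabla^\perp A^{-1}w,
\end{equation}
and is smooth for $\tau>0$. By H\"older's and Ladyzhenskaya's inequalities,
\begin{equation}\label{E:nonloc}
\|A^{-1}\dv(\theta\nabla^\perp w)\|\le C\|\theta\nabla w\|_{L^{4/3}}\le C\|\nabla w\|\|\theta\|^{1/2}\|\nabla\theta\|^{1/2}.
\end{equation}
We follow $\theta$ backward through three time intervals. Let $\ell=\log N$, and recall that $\|w\|\le r_0$ after the time $\tau_1\le C\ell$.

We have $\|\Pi^*\zeta\|=|\zeta|/\sqrt2$. So by Lemma \ref{L:amp}, $\|\theta\|$ is comparable to $|E(-\tau_1)\zeta|\ge|\zeta|$ throughout $[\tau_1,\tau_1+1]$. On this interval $\int\|\nabla w\|^2\le1$, and the energy identity for \eqref{E:adj} together with \eqref{E:nonloc} gives $\int\|\nabla\theta\|^2\le C\sup\|\theta\|^2$. Thus there is $T\in[\tau_1,\tau_1+1]$ with $\Lambda(\theta(T))\le C$ and $\|\theta(T)\|\ge c|\zeta|$.

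Next consider $[\rho^2,T]$. Let $M=C_2N\ell$, with $C_2$ so large that $\epsilon=1/M\le\rho/2$. Lemma \ref{L:gevrey} and the Cauchy-Schwarz inequality give
\[
|u|_\epsilon\le C\ell^{1/2}N,\qquad|\nabla u|_\epsilon=|w|_\epsilon\le C\min(\ell^{1/2}\|\nabla W\|,N^2),\qquad|\nabla w|_\epsilon\le CN^3 .
\]
From $\partial_\tau w=-Aw-\dv(uw)$ we then get $|\partial_\tau u|_\epsilon\le|\nabla w|_\epsilon+|u|_\epsilon|w|_\epsilon\le C\ell^{1/2}N^3$. Continuity in these norms follows from the uniform bound with the larger weight $\rho$. Since $T\le C\ell$ and $\int\|\nabla W\|^2\le9N^2$, the hypotheses \eqref{E:hyp} hold if $C_2$ is large. Proposition \ref{P:nf}, in reversed time, gives
\[
\Lambda(\theta(\rho^2))\le CN^8\ell^8,\qquad\|\theta(\rho^2)\|\ge e^{-CN^8\ell^9}|\zeta| .
\]

On $(0,\rho^2]$ we use \eqref{E:quot} directly. Since $|\langle[A,u\cdot\nabla]\theta,\theta\rangle|\le2|w|_0\|\nabla\theta\|^2$, it gives with \eqref{E:nonloc}
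\[
-\partial_\tau\Lambda^{1/2}\le|w|_0\Lambda^{1/2}+C\|\nabla w\|^2,\qquad\partial_\tau\log\|\theta\|\le\Lambda+C\|\nabla w\|\Lambda^{1/4}.
\]
Here $|w|_0\le C(\log(\rho/\tau))^{1/2}\|\nabla W\|$, so $\int_0^{\rho^2}|w|_0\le C\rho\ell^{1/2}N\le C\ell^{1/2}$. Hence $\Lambda\le Ce^{C\sqrt\ell}N^8\ell^8\le CN^9$ and $\|\theta\|\ge e^{-CN^9}|\zeta|$ on this interval. Let $\tau\to0$ and use the weak lower semicontinuity of the $H^1$ norm.
\end{proof}

\begin{Theorem}\label{T:open}
There is $C_*=C_*(L)$ such that, for $\|w_0\|\le N$ and $0<s\le1$, the image under $\Phi$ of the closed ball of radius $s$ about $w_0$ contains the closed ball of radius $se^{-C_*N^9}$ about $\Phi(w_0)$. The sets $\{a=0\}$ and $\{b=0\}$ are closed analytic submanifolds of $H$ of codimension two, and
\begin{equation}\label{E:dist}
|a(w_0)|\ge e^{-CN^9}\dist(w_0,\{a=0\}),\qquad|b(w_0)|\ge e^{-CN^9}\dist(w_0,\{b=0\}).
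\end{equation}
\end{Theorem}

\begin{proof}
By Proposition \ref{P:grad}, $D\Phi D\Phi^*\ge\kappa^2$ on the ball of radius $2N$, where $\kappa=e^{-C_*N^9}$. So $\Phi$ is a submersion, which gives the statement on submanifolds. For $|z|\le s\kappa$, the vector field $D\Phi^*(D\Phi D\Phi^*)^{-1}z$ is smooth and has norm at most $s$ on that ball. Its integral curve from $w_0$ therefore exists for unit time and has length at most $s$. It ends at a point where $\Phi=\Phi(w_0)+z$.

If $|a(w_0)|\le\kappa$, the choice $z=(-a(w_0),0)$ gives $\dist(w_0,\{a=0\})\le|a(w_0)|/\kappa$. Otherwise, since $a(0)=0$, the distance is at most $N\le N|a(w_0)|/\kappa$. The proof for $b$ is the same.
\end{proof}

For random data we also use the frequency bound in Proposition \ref{P:grad}. Let $(\varphi_j)$ be the orthonormal basis of $H$ made of sines and cosines, with $A\varphi_j=\lambda_j\varphi_j$.

\begin{Proposition}\label{P:random}
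Let $K\ge1$ and $N\ge2$. Let $w_0$ be a random element of $H$ whose coordinates $\langle w_0,\varphi_j\rangle$ are independent and have densities bounded by $e^{K(N^9+\lambda_j)}$. Then there is $C_K$, depending only on $K$ and $L$, such that
\[
\mathbb P\Big(\|w_0\|\le N\ \text{ and }\ \min(|a|,|b|)\le e^{-C_KN^9}\Big)\le e^{-N}.
\]
\end{Proposition}

\begin{proof}
Let $F=\Re a$, whose gradient is $D\Phi^*(1,0)$. By Proposition \ref{P:grad}, at each point of the ball $\|w_0\|\le N$, at least half of the squared norm of this gradient lies in the $J\le CN^9$ coordinates with $\lambda_j\le CN^9$. So at each such point one of these coordinates satisfies $|\partial_jF|\ge\kappa_1:=e^{-CN^9}$. Also $|\partial_j^2F|\le\kappa_2:=e^{CN^5}$ on the ball.

Fix one of these $j$ and a line parallel to $\varphi_j$. Divide its intersection with the ball into at most $1+4N\kappa_2/\kappa_1$ intervals of length at most $\kappa_1/(2\kappa_2)$. If $|\partial_jF|\ge\kappa_1$ somewhere in such an interval, then $|\partial_jF|\ge\kappa_1/2$ on all of it, and $\{|F|\le\eta\}$ meets it in length at most $4\eta/\kappa_1$. By independence, Fubini's theorem and a sum over $j$,
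\[
\mathbb P(\|w_0\|\le N,\ |F|\le\eta)\le J\,e^{CKN^9}\Big(1+\frac{4N\kappa_2}{\kappa_1}\Big)\frac{4\eta}{\kappa_1}\le e^{C'KN^9}\eta .
\]
The same holds for $\Re b$. Take $\eta=\frac12e^{-C'KN^9-N}$.
\end{proof}

\begin{Remark}\label{R:random}
For $\nu\le1$ the hypothesis holds, with $K$ independent of $\nu$, if $\omega_0$ is a fixed Gaussian field with independent coordinates whose variances are at least $c'e^{-C'\lambda_j}$. It also holds if $\omega_0$ is an arbitrary datum plus such a field multiplied by any factor between $e^{-N^9}$ and $1$. The proof uses the densities of only $\mathcal O(N^9)$ coordinates.
\end{Remark}

\section{Symmetric Torus}\label{S:sym}

We return to the variables of \eqref{E:vort}. Write $(a,b)=\Phi(\omega_0/\nu)$, and let $\omega^x(t)=\nu w^x(\nu t)$ and $\omega^y(t)=\nu w^y(\nu t)$ be the $x$-bar and $y$-bar states with these amplitudes. For every $\delta$, Lemma \ref{L:amp} and Theorem \ref{T:open} show that
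\[
\cM_0=\{\omega_0:a=0\},\qquad\cM_\infty=\{\omega_0:b=0\}
\]
are closed, forward invariant, analytic submanifolds of codimension two. Their complements are open and dense. By \emph{random data} we mean that $\omega_0/\nu$ satisfies the hypothesis of Proposition \ref{P:random}.

\begin{Theorem}\label{T:sym}
Let $\delta=1$ and $\nu>0$. The set $H\setminus(\cM_0\cup\cM_\infty)$ is foliated by nonempty, forward invariant, analytic hypersurfaces $\cM_r$, $0<r<\infty$, on which $R(t)\to r$. Suppose that $\omega_0\in\cM_r$ and $\|\omega_0\|\le\nu N$, and let $d=\min(1,\nu^{-1}\dist(\omega_0,\cM_0\cup\cM_\infty))$. Then
\[
d^2e^{-CN^9}\le r\le d^{-2}e^{CN^9},
\]
and for all $t\ge0$ the dipole $\omega^x+\omega^y$ satisfies
\[
\|\omega-\omega^x-\omega^y\|\le d^{-1}e^{CN^9-\nu t/2}\min(\|\omega^x\|,\|\omega^y\|).
\]
For random data, outside an event of probability at most $e^{-N}$, these bounds hold with $d=1$ and $C=C(K)$ whenever $\|\omega_0\|\le\nu N$.
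\end{Theorem}

\begin{proof}
On $\{ab\ne0\}$ the function $|a|^2/|b|^2$ is an analytic submersion. It is constant along orbits, because $E(\tau)$ is a scalar. Let $\cM_r$ be its level sets. They are nonempty because $\Phi(H)$ contains a neighborhood of $0$, and $R(t)\to r$ on $\cM_r$ by \eqref{E:asymp}. By Lemma \ref{L:amp} and \eqref{E:dist}, both $|a|$ and $|b|$ lie between $de^{-CN^9}$ and $N^C$, which bounds $r$. Since $\|w^x\|=\sqrt2|a|e^{-\tau}$ and $\|w^y\|=\sqrt2|b|e^{-\tau}$, the last inequality follows from \eqref{E:asymp}. For random data, use Proposition \ref{P:random} in place of \eqref{E:dist}.
\end{proof}

This gives \eqref{E:time} for $\delta=1$. The error is measured against the weaker of the two components of the dipole, so by the time \eqref{E:time} the ratio $R(t)/r$ is also within $\mathcal O(\eta)$ of $1$ for small $\eta$.

\section{Asymmetric Torus}\label{S:asym}

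When $\delta\neq1$, only the amplitude of the more slowly decaying mode has to be bounded from below.

\begin{Theorem}\label{T:asym}
Let $\delta<1$, $\nu>0$ and $\omega_0\notin\cM_\infty$. Then
\[
\lim_{t\to\infty}e^{\gamma t}R(t)=|a|^2/|b|^2,
\]
and the limit is positive unless $\omega_0\in\cM_0$. Suppose that $\|\omega_0\|\le\nu N$, and let $d=\min(1,\nu^{-1}\dist(\omega_0,\cM_\infty))$. Then
\begin{align}
\|\omega-\omega^y\|&\le d^{-1}\exp\big(CN^9-\tfrac12\min(|\gamma|,\nu\lambda)\,t\big)\,\|\omega^y\|&&\text{for }t\ge0,\label{E:bar}\\
R(t)&\le d^{-2}e^{CN^9}e^{-|\gamma|t}&&\text{for }\nu t\ge C\big(N^9+\log\tfrac1d\big).\label{E:R}
\end{align}
For random data, outside an event of probability at most $e^{-N}$, these bounds hold with $d=1$ and $C=C(K,L)$ whenever $\|\omega_0\|\le\nu N$.

For $\delta>1$ the same statements hold after exchanging $a$ with $b$ and $\cM_0$ with $\cM_\infty$, and replacing $\omega^y$, $R$ and $\gamma$ by $\omega^x$, $1/R$ and $|\gamma|$.
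\end{Theorem}

\begin{proof}
Let $\delta<1$ and write $E(-\tau)\Pi w(\tau)=(a(\tau),b(\tau))$. Then $e^{\gamma t}R(t)=|a(\nu t)|^2/|b(\nu t)|^2$, which gives the limit. By \eqref{E:dist}, $|b|\ge de^{-CN^9}$. Hence \eqref{E:asymp} gives $|b(\nu t)|\ge|b|/2$ and $|a(\nu t)|\le N^C$ for the times in \eqref{E:R}, and \eqref{E:R} follows. Also
\[
\|w-w^y\|\le N^C\big(e^{-\mu\tau}+e^{-3\lambda\tau/2}\big),\qquad\|w^y\|=\sqrt2|b|e^{-\lambda\tau},
\]
which gives \eqref{E:bar}, because $|\gamma|=2\nu(\mu-\lambda)$. For random data, use Proposition \ref{P:random} in place of \eqref{E:dist}. The case $\delta>1$ is identical with the two components exchanged.
\end{proof}

Since $\min(|\gamma|,\nu\lambda)\ge c\nu|\delta-1|$, this completes the proof of \eqref{E:time}.

\section{Perturbation Analysis}\label{S:pert}

The purpose of this section is to show that a positive power of $N$ is needed in the preceding results. We perturb a shear flow that is not sinusoidal and that remains stable when $\delta$ is slightly larger than $1$. Mixing then makes the $x$-dependent part of the solution exponentially small.

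\begin{Theorem}\label{T:delay}
Let $\omega_*=-\cos y+3\beta\cos3y$, where $\beta>0$ is a sufficiently small absolute constant. There are $P,\nu_0>0$, depending only on $L$, such that if $\nu\le\nu_0$, $1/L\le\delta\le1+\nu^{17}$ and $\|\omega_0-\omega_*\|\le\nu^P$, then $|a|\le\exp(-c\nu^{-1/72})$ and
\[
R(t)\le\exp\big(-c\nu^{-1/72}-\gamma t\big)\qquad\text{for all }t\ge1/\nu .
\]
\end{Theorem}

\begin{Remark}
Here $N$ is comparable to $1/\nu$, and the ball of radius $\nu^P$ supports random data in our sense: take independent uniform perturbations of the coordinates, of widths $c\nu^Pe^{-\lambda_j}$. For $1<\delta\le1+\nu^{17}$ such data almost surely select an $x$-bar state, but $R(t)<1$ for $1/\nu\le t\le cN^{1/72}/(\nu|\delta-1|)$. For $\delta=1$ they almost surely select a dipole, but its ratio satisfies $r\le\exp(-cN^{1/72})$. Thus $N^9$ cannot be replaced by $o(N^{1/72})$ in the statements on random data in Theorems \ref{T:sym} and \ref{T:asym}. The bound on $|a|$ shows the same for Theorem \ref{T:open} and Proposition \ref{P:random}, for each fixed $\delta\le1$.
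\end{Remark}

The proof is a quantitative version of the strategy of \cite{CKRZ,LX}, and is based on Arnold's energy-Casimir form. Let
\[
U=e^{-\tau}\sin y-\beta e^{-9\tau}\sin3y,\qquad\beta_\tau=\beta e^{-8\tau},\qquad q=\frac{8\beta_\tau(1+2\cos2y)}{1-9\beta_\tau(1+2\cos2y)} .
\]
Then $U=-(1+q)U_{yy}$. On functions with zero $x$-average, define
\[
\cH=1+q-A^{-1},\qquad\cL_\tau=\partial_x(U+U_{yy}A^{-1})=-U_{yy}\partial_x\cH .
\]
We claim that, for small $\beta$,
\begin{equation}\label{E:coerc}
\langle\cH f,f\rangle\ge\beta_\tau\|f\|^2\qquad\text{whenever }\delta^2-1\le\beta_\tau .
\end{equation}
To see this, split $f=f_1+f_2$, where $f_1$ consists of the modes $\pm(1/\delta,0)$. The modes of $f_2$ have $|k|^2\ge3/2$. Moreover $f_1$ is independent of $y$, and $q$ has mean $8\beta_\tau+\mathcal O(\beta_\tau^2)$. Hence, with absolute constants,
\[
\langle\cH f,f\rangle\ge(7\beta_\tau-C\beta_\tau^2)\|f_1\|^2-C\beta_\tau\|f_1\|\|f_2\|+(\tfrac13-C\beta_\tau)\|f_2\|^2,
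\]
and \eqref{E:coerc} follows from Young's inequality. The next lemma is proved in the appendix.

\begin{Lemma}\label{L:ray}
Let $0\le\tau\le1$, $\delta^2-1\le\beta_\tau$ and $\vartheta=1/72$. For all real $z$ and all complex-valued $g\in H^1$ with zero $x$-average,
\[
\|g\|\le C\|(\rmi z+\cL_\tau)g\|_{H^{-1}}^{\vartheta}\|\nabla g\|^{1-\vartheta}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:delay}]
Let $n=1/\nu$ and $\tau_*=2\log n$. For large $n$ we have $\delta^2-1\le\beta n^{-16}\le\beta_\tau$ on $[0,\tau_*]$, so \eqref{E:coerc} holds there. The function $w_*=-nU_y$ solves \eqref{E:w} with datum $\omega_*/\nu$. Write $w-w_*=h=\bar h+f$, where the bar denotes the $x$-average. Then
\[
\partial_\tau f+Af+n\cL_\tau f=F,\qquad\partial_\tau\bar h+A\bar h=-\overline{Q(f,f)},
\]
where $-F$ is the part of $Q(h,f)+Q(f,\bar h)$ with zero $x$-average. Sobolev embedding gives
\[
\|F\|_{H^{-1}}+\|Q(f,f)\|_{H^{-1}}\le C\|h\|\|\nabla f\| .
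\]
Let $\mathcal E=\langle\cH f,f\rangle$. We have $\langle\cL_\tau f,\cH f\rangle=0$, $|q_\tau|+|q_{yy}|\le C\beta_\tau$, and
\[
\langle Af,\cH f\rangle=\langle\cH\nabla f,\nabla f\rangle-\tfrac12\langle q_{yy}f,f\rangle .
\]
So, as long as $\tau\le\tau_*$ and $\|h\|\le n^{-17}$,
\begin{equation}\label{E:arnold}
\mathcal E'+\beta_\tau\|\nabla f\|^2\le C_3\mathcal E,\qquad\frac{\rmd}{\rmd\tau}\|\bar h\|^2\le C\|\nabla f\|^2 .
\end{equation}
These inequalities imply $\|h(\tau)\|\le n^C\|h(0)\|\le n^{C+1-P}$. For $P$ large, it follows by continuity that $\|h\|\le n^{-17}$ on all of $[0,\tau_*]$.

The function $J=e^{-C_3\tau}\mathcal E$ is nonincreasing on $[0,\tau_*]$. On $[0,1]$ it is comparable to $\|f\|^2$ and satisfies $J'\le-c\|\nabla f\|^2$. Let $I=[s,s+n^{-1/2}]\subset[0,1]$. Choose a cutoff $0\le\chi\le1$ supported in $I$, equal to $1$ on its middle third, with $|\chi'|\le Cn^{1/2}$. Then
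\[
(n^{-1}\partial_\tau+\cL_s)(\chi f)=n^{-1}\chi'f+n^{-1}\chi(F-Af)+\chi(\cL_s-\cL_\tau)f ,
\]
and the right side has $H^{-1}$ norm at most $Cn^{-1/2}\|\nabla f\|$. Take the Fourier transform in $\tau$ and apply Lemma \ref{L:ray} at each frequency. H\"older's inequality and Plancherel's theorem give
\[
cn^{-1/2}J(s+n^{-1/2})\le\int\|\chi f\|^2\le Cn^{-\vartheta}\int_I\|\nabla f\|^2\le Cn^{-\vartheta}\big(J(s)-J(s+n^{-1/2})\big).
\]
Thus $J$ decreases by at least the factor $1+cn^{\vartheta-1/2}$ across $I$. Using $\lfloor n^{1/2}\rfloor$ consecutive intervals, we find $J(1)\le e^{-cn^\vartheta}J(0)$. Hence $\|f\|\le n^Ce^{-cn^\vartheta}$ on $[1,\tau_*]$.

Write $E(-\tau)\Pi w(\tau)=(a(\tau),b(\tau))$. For $w_*$ this vector equals $(0,-n/2)$. So on $[1,\tau_*]$ we have
\begin{equation}\label{E:ab}
|a(\tau)|\le n^Ce^{-cn^\vartheta},\qquad|b(\tau)+n/2|\le Cn^{-15}.
\end{equation}
At time $\tau_*$ both $w$ and $w_*$ have norm $\mathcal O(1/n)$, so the Lipschitz bound of Lemma \ref{L:amp} applies from then on. For the first component, compare $w(\tau_*)$ with its $x$-average, whose orbit stays independent of $x$. For the second, compare it with $w_*(\tau_*)$. This extends \eqref{E:ab} to all $\tau\ge\tau_*$. Since $e^{\gamma t}R(t)=|a(\nu t)|^2/|b(\nu t)|^2$, the theorem follows.
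\end{proof}

\section{Appendix}

\textit{Proof of Lemma \ref{L:ray}.} By H\"older's inequality it suffices to treat a single mode $e^{\rmi\alpha x}g(y)$, with a constant independent of $\alpha$, where $|\alpha|\ge1/2$. On such a mode $A=\alpha^2-\partial_y^2$. Write $\|g\|_{\pm1}=\|A^{\pm1/2}g\|$ and normalize $\|g\|_1=1$. We must show that $\|(\rmi z+\cL_\tau)g\|_{-1}\le s^4$ implies $\|g\|\le Cs^{1/18}$, and we may assume that $s>0$ is small. Put
\[
\psi=A^{-1}g,\qquad v=-z/\alpha,\qquad V=U-v,\qquad F=Vg+U''\psi .
\]
Then $\|F\|_{-1}\le2s^4$ and $\|g\|_\infty+\|\psi\|_\infty+\|\psi'\|_\infty\le C$.

The operator $U+U''A^{-1}$ is bounded in the norms $\|\cdot\|_{\pm1}$, uniformly in $\alpha$. If $|v|$ exceeds a large constant, it follows that $\|g\|_{-1}\le Cs^4$, and so $\|g\|\le Cs^2$. Otherwise $\|F\|_1\le C$, and interpolation gives
\[
\|F\|\le Cs^2,\qquad\|F\|_\infty\le Cs .
\]
Since $\beta$ is small, both $|U|$ and $|U''|$ are comparable to $|\sin y|$, and $|U'|+|U''|\ge c$. There are two cases.

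Suppose $|v|\le s^{1/3}$. Then $|U''\cH g|=|F+vg|\le Cs^{1/3}$, while $|\cH g|\le C$. Hence
\[
\|\cH g\|^2\le C\int\min\Big(1,\frac{s^{2/3}}{\sin^2y}\Big)\rmd y\le Cs^{1/3},
\]
and \eqref{E:coerc} gives $\|g\|\le Cs^{1/6}$.

Suppose $|v|>s^{1/3}$. Let $\mathcal W=V\psi'-V'\psi$, so that $F=\alpha^2V\psi-\mathcal W'$. Where $V\neq0$, and with the bar now denoting complex conjugation,
\begin{equation}\label{E:wr}
\frac{F\bar\psi}V=\alpha^2|\psi|^2+\frac{|\mathcal W|^2}{V^2}-\Big(\frac{\mathcal W\bar\psi}V\Big)' .
\end{equation}
As $U$ is a trigonometric polynomial of degree three, the set $\{|V|>s\}$ has at most twelve boundary points. At each of them $|U''|\ge c|U|\ge cs^{1/3}$ and $|U''\psi|\le|F|+s|g|\le Cs$. Thus at these points $|\psi|\le Cs^{2/3}$ and
\[
|\mathcal W\bar\psi/V|\le C(|\psi|+|\psi|^2/s)\le Cs^{1/3}.
\]
Integrating \eqref{E:wr} over $\{|V|>s\}$ therefore gives $\int_{|V|>s}|\psi|^2\le C(s^{1/3}+\|F\|/s)\le Cs^{1/3}$. The set $\{|V|\le s\}$ has measure at most $Cs^{1/2}$, because $|U'|+|U''|\ge c$. So $\|\psi\|\le Cs^{1/6}$, and by interpolation $\|g\|\le\|\psi\|^{1/3}\|g\|_1^{2/3}\le Cs^{1/18}$. \qed

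\end{document}
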